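\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of power-law bounds for critical long-range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider long-range percolation on $\Z^d$ with a kernel bounded below by a
multiple of $\|x\|^{-d-\alpha}$, where $0<\alpha<d$. Hutchcroft
(\emph{Probab.\ Theory Related Fields}, 2021) proved that the critical cluster
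$K$ of the origin satisfies
\[
\bP_{\beta_c}(|K|\geq n)\leq Cn^{-(d-\alpha)/(2d+\alpha)},
\]
and deduced a power-law bound on the averaged two-point function. We give a
short proof of both estimates. The first is obtained by counting pivotal edges
between clusters whose sizes lie in a single dyadic range, and needs neither a
correlation inequality nor sharpness of the phase transition. The second follows
from the first by one application of the BK inequality. The same tools recover
the extension of the theorem to unimodular transitive weighted graphs.
\end{abstract}

\section{Introduction}

Fix $d\geq 1$ and a kernel $J:\Z^d\to(0,\infty)$ that is \textbf{symmetric},
$J(x)=J(-x)$, and \textbf{integrable}, $\sum_xJ(x)<\infty$. In
\textbf{long-range percolation} with parameter $\beta\geq0$, the pairs $\{x,y\}$
of distinct points are declared open independently, each with probability
$1-e^{-\beta J(y-x)}$. We denote the law of the set $\omega$ of open edges by
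$\bP_\beta$. The \textbf{cluster} $K_x$ is the set of vertices joined to $x$ by
open paths, and $x\leftrightarrow y$ means that $y\in K_x$. The \textbf{critical
parameter} $\beta_c$ is the supremum of those $\beta$ at which all clusters are
almost surely finite. Counting paths shows that $\beta_c\geq 1/\sum_xJ(x)>0$.

When $J(x)$ decays like $\|x\|^{-d-\alpha}$ with $0<\alpha<d$, Berger
\cite{Berger} showed that all clusters are finite at $\beta_c$. This fails for
$d=\alpha=1$ \cite{AN}. Hutchcroft \cite[Theorem 1.1]{H21} made Berger's theorem
quantitative, and the purpose of this paper is to give a simpler proof of his
result. Put $\|x\|=\|x\|_\infty$ and $\Lambda_r=\{x\in\Z^d:\|x\|\leq r\}$.

\begin{theorem}\label{thm:main}
Let $J:\Z^d\to(0,\infty)$ be a symmetric, integrable kernel satisfying
$J(x)\geq c\|x\|^{-d-\alpha}$ whenever $\|x\|\geq r_0$, for some $\alpha<d$,
$c>0$, and $r_0<\infty$. Then $\beta_c<\infty$, and there is a constant $C$ such
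that
\begin{align}
\bP_\beta(|K_0|\geq n)&\leq Cn^{-(d-\alpha)/(2d+\alpha)},\label{eq:volume}\\
\frac1{|\Lambda_r|}\sum_{x\in\Lambda_r}\bP_\beta(0\leftrightarrow x)
&\leq Cr^{-2(d-\alpha)/3}\label{eq:twopoint}
\end{align}
for all $\beta\leq\beta_c$ and $n,r\geq1$. In particular, all clusters are almost
surely finite at $\beta_c$.
\end{theorem}

The statement in \cite{H21} has the smaller exponent $2(d-\alpha)/(3d)$ in
\eqref{eq:twopoint}; we prove the stronger form, which is the one that the
argument there yields. In terms of the usual critical exponents, if these exist,
the theorem says that $\delta\leq(2d+\alpha)/(d-\alpha)$ and
$2-\eta\leq(d+2\alpha)/3$. Hutchcroft later improved these bounds to
$\delta\leq2d/(d-\alpha)$ and $2-\eta\leq\alpha$ by combining the methods of
\cite{H21} with a hierarchical renormalization \cite{H22}. We do not recover
those improvements. For recent work on continuity of the phase transition in
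other long-range models, see \cite{MK,Pei}.

\medskip
\noindent\textbf{Other graphs.}
A \textbf{weighted graph} $G=(V,E,J)$ is a countable simple graph with edge
weights $J_e>0$ whose sum at each vertex is finite. Under $\bP_\beta$ its edges
are open independently with probabilities $p_e=1-e^{-\beta J_e}$. Automorphisms
are required to preserve the weights. A transitive group $\Gamma$ of
automorphisms is \textbf{unimodular} if, for a fixed vertex $o$, the
\textbf{mass-transport principle}
\begin{equation}\label{eq:MTP}
\sum_{u\in V}F(o,u)=\sum_{u\in V}F(u,o)
\end{equation}
holds for all $F:V^2\to[0,\infty]$ invariant under the diagonal action of
$\Gamma$. We call $G$ transitive and unimodular if its full automorphism group
has these properties. For Theorem~\ref{thm:main} we need only $V=\Z^d$, $o=0$,
and the group of translations, for which \eqref{eq:MTP} follows from
$F(0,u)=F(-u,0)$. We also obtain the general form of the volume bound
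\cite[Theorem 1.2]{H21}.

\begin{theorem}\label{thm:general}
Let $G$ be an infinite, transitive, unimodular weighted graph. Suppose that, for
some $1/2<a<1$ and $c,\eps_0>0$, the vertex $o$ is incident to at least
$c\eps^{-a}$ edges of weight at least $\eps$ whenever $0<\eps\leq\eps_0$. Then
$\beta_c<\infty$, and there is a constant $C$ such that
$\bP_\beta(|K_o|\geq n)\leq Cn^{-(2a-1)/(a+1)}$ for all $\beta\leq\beta_c$ and
$n\geq1$.
\end{theorem}

\subsection{About the proof}

The argument of \cite{H21} starts from a dichotomy: two vertices in large
clusters lie either in the same cluster or in different ones. The first case is
controlled by a universal tightness theorem for the largest cluster in a finite
set, proved by recursively decomposing a spanning tree. The second is controlled
by an improved two-ghost inequality, which descends from \cite{AKN,H20a}. Its
proof involves a ghost field, a signed mass transport, a martingale maximal
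inequality summed over scales, and an optimization over edge weights. The
Harris inequality and sharpness of the phase transition then close a bootstrap.

We keep this dichotomy, and also the idea from \cite{H21} of testing it on long
edges. Our main change is to apply it only to clusters with between $n$ and $2n$
vertices. This has three effects.
\begin{enumerate}
\item The first case becomes trivial, since such a cluster contains fewer than
$2n$ vertices. No hyperscaling estimate is needed to prove \eqref{eq:volume}.
\item In the second case, an edge between the two clusters is pivotal for the
event $\{|K_u|\geq2n\}$ for at least $n$ vertices $u$. It therefore suffices to
bound an expected number of pivotal edges, which takes one exploration and the
Cauchy--Schwarz inequality.
\item The relevant events are no longer increasing, so the Harris inequality is
unavailable. We use instead the inequality $\bE Z^2\geq(\bE Z)^2$, where $Z$
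counts the vertices of a box that lie in such clusters.
\end{enumerate}
This gives a bound on $\bP_\beta(n\leq|K_0|<2n)$ that holds whether or not
$\beta$ is subcritical. Below $\beta_c$ we sum it over dyadic scales, using only
that clusters are finite. To pass from \eqref{eq:volume} to \eqref{eq:twopoint},
we replace the tightness theorem by a third-moment bound.

The method of bounding pivotal edges by an exploration is not new. It is the
argument of O'Donnell and Servedio \cite{OS} for decision trees; see
\cite{BN,DM} for related uses in percolation. Our third-moment bound rests on
the standard fact that four vertices of a connected graph can be paired by
edge-disjoint paths. The resulting Lemma~\ref{lem:four} resembles Newman's
Gaussian inequality \cite{Newman} and Gladkov's three-point inequality
\cite{Gladkov}, and we claim no novelty for it.

The only percolation result quoted in the proof of Theorem~\ref{thm:main} is the
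BK inequality, and it is needed only for \eqref{eq:twopoint}. For
Theorem~\ref{thm:general}, where there are no boxes, we return to the Harris
inequality and sharpness as in \cite{H21}.

\section{A hyperscaling inequality}\label{sec:hyper}

In this section $G$ is any weighted graph, $\beta\geq0$ is fixed, and
$\tau(x,y)=\bP_\beta(x\leftrightarrow y)$. The following is
\cite[Theorem 2.1]{H21} with an explicit constant.

\begin{theorem}\label{thm:hyper}
Let $0\leq\theta\leq1/2$, and suppose that
$\bP_\beta(|K_u|\geq n)\leq An^{-\theta}$ for all $u\in V$ and $n\geq1$. Then for
every $u\in V$ and every finite non-empty $\Lambda\subseteq V$,
\[
\frac1{|\Lambda|}\sum_{x\in\Lambda}\tau(u,x)\leq
96\,A^{2/(1+\theta)}|\Lambda|^{-2\theta/(1+\theta)}.
\]
\end{theorem}

We use the \textbf{BK inequality} \cite{BK}, \cite[Section 2.3]{Grimmett} in the
following form: the probability that there are edge-disjoint open paths from $w$
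to $x$ and from $y$ to $z$ is at most $\tau(w,x)\tau(y,z)$.

\begin{lemma}\label{lem:four}
For any vertices $u,x,y,z$, not necessarily distinct,
\[
\bP_\beta(x,y,z\in K_u)\leq
\tau(u,x)\tau(y,z)+\tau(u,y)\tau(x,z)+\tau(u,z)\tau(x,y).
\]
\end{lemma}

\begin{proof}
Suppose that the four vertices lie in one cluster. Split them into two pairs and
join each pair by an open path, choosing the pairing and the paths to minimize
the total length. If the paths shared an edge $e$, deleting it from both would
leave four pieces, two ending at each endpoint of $e$. Joining the pieces at
these endpoints would give a pairing of smaller total length. So the paths are
edge-disjoint, and we apply the BK inequality to each of the three pairings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $N=|\Lambda|$, $Y_u=|K_u\cap\Lambda|$, and
$\chi=\sup_{u\in V}\bE_\beta Y_u\in[1,N]$. Summing Lemma~\ref{lem:four} over
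$x,y,z\in\Lambda$ gives $\bE_\beta Y_u^3\leq3N\chi^2$. For every real $m>0$ we
have $Y_u\leq(|K_u|\wedge m)+Y_u^3/m^2$, and hence
\[
\chi\leq\int_0^mAt^{-\theta}\,dt+\frac{3N\chi^2}{m^2}
\leq2Am^{1-\theta}+\frac{3N\chi^2}{m^2}.
\]
Take $m=(6N\chi)^{1/2}$, so that the last term is $\chi/2$. Then
$\chi\leq4A(6N\chi)^{(1-\theta)/2}$, which rearranges to
$\chi\leq(4A)^{2/(1+\theta)}(6N)^{(1-\theta)/(1+\theta)}$. Dividing by $N$ gives
the claim.
\end{proof}

\section{A two-arm inequality}\label{sec:twoarm}

From now on $G$ is transitive. Suppressing the dependence on $\beta$, we write
\[
\rho(n)=\bP_\beta(|K_o|\geq n)\qquad\text{and}\qquad
\phi(n)=\frac1n\bE_\beta\bigl[|K_o|\wedge n\bigr]=\frac1n\sum_{k=1}^n\rho(k)
\]
for integers $n\geq1$. Since $\rho$ is non-increasing, so is $\phi$, and
$\rho\leq\phi$. Comparison with an integral shows that, for
$0\leq\theta\leq1/2$,
\begin{equation}\label{eq:phi}
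\phi(n)\leq2n^{-\theta}\max_{1\leq k\leq n}k^\theta\rho(k).
\end{equation}
For vertices $u$ and $v$, define the two-arm event
\[
\sA_n(u,v)=\bigl\{n\leq|K_u|<2n,\ |K_v|\geq n,\ v\notin K_u\bigr\}.
\]

\begin{theorem}\label{thm:twoarm}
Let $\Gamma$ be a transitive unimodular group of automorphisms of $G$, and let
$L\subseteq E$ be a $\Gamma$-invariant set of edges for which
$S=\{x:\{o,x\}\in L\}$ is finite. Then for all $\beta>0$ and $n\geq1$,
\[
\sum_{x\in S}\bP_\beta\bigl(\sA_n(o,x)\bigr)\leq\sigma\,\phi(n)\sqrt{\frac2n},
\qquad\text{where}\qquad
\sigma^2=\sum_{x\in S}\frac1{\beta J_{\{o,x\}}}.
\]
\end{theorem}

\begin{proof}
Fix an enumeration of $V$, and explore $K_o$ one vertex at a time, starting with
$v_1=o$. At step $i$, reveal the states of all edges at $v_i$ that have not yet
been revealed. If $i<2n$ and some vertex outside $\{v_1,\ldots,v_i\}$ is joined
to this set by an open edge, let $v_{i+1}$ be the first such vertex; otherwise
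stop. The number of steps is $T=|K_o|\wedge2n$. Let $R$ be the set of revealed
edges that belong to $L$, so that $|R|\leq2n|S|$, and put
\[
X=\sum_{e\in R}\Bigl(\frac{\one(e\in\omega)}{p_e}-1\Bigr),
\qquad \sB=\{|K_o|\geq2n\}.
\]
We bound $\bE_\beta[X\one_\sB]$ from above and from below.

The first $i-1$ steps determine whether step $i$ takes place and which edges it
reveals. Given these steps, the new edges are independent and have their
original laws. The term of $X$ indexed by such an edge $e$ has conditional mean
zero and conditional variance $(1-p_e)/p_e\leq1/(\beta J_e)$. Thus the
contributions of the steps to $X$ are martingale increments, the $i$th having
conditional variance at most $\sigma^2\one(T\geq i)$. It follows that
$\bE_\beta X^2\leq\sigma^2\bE_\beta T=2n\sigma^2\phi(2n)$, and by
Cauchy--Schwarz,
\begin{equation}\label{eq:upper}
\bE_\beta[X\one_\sB]\leq\sqrt{2n\sigma^2\phi(2n)\rho(2n)}
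\leq\sigma\phi(n)\sqrt{2n}.
\end{equation}

The state of an edge $e\in L$ has no effect on the exploration until $e$ is
revealed, so the event $\{e\in R\}$ is determined by the other edges. Averaging
over the state of $e$ with the other edges fixed gives
\begin{align*}
\bE_\beta\Bigl[\Bigl(\frac{\one(e\in\omega)}{p_e}-1\Bigr)\one(e\in R)\one_\sB\Bigr]
&=(1-p_e)\,\bP_\beta\bigl(e\in R,\ \omega\setminus\{e\}\notin\sB,\
\omega\cup\{e\}\in\sB\bigr)\\
&=\bP_\beta\bigl(e\in R,\ \omega\notin\sB,\ \omega\cup\{e\}\in\sB\bigr).
\end{align*}
We may sum over $e\in L$, since $|R|$ and the terms of $X$ are bounded. Hence
$\bE_\beta[X\one_\sB]$ is the expected number of edges $e\in R$ such that
$\omega\notin\sB$ and $\omega\cup\{e\}\in\sB$.

Suppose that $\{u,v\}\in L$, that $o\leftrightarrow u$, and that $\sA_n(u,v)$
occurs. Then $|K_o|<2n$, so all of $K_o$ is explored and $\{u,v\}\in R$.
Moreover, opening $\{u,v\}$ makes $\sB$ occur. Distinct ordered pairs $(u,v)$ of
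this kind give distinct edges, because $u$ is the only endpoint in $K_o$.
Applying \eqref{eq:MTP} to
$F(w,u)=\sum_{v:\{u,v\}\in L}\bP_\beta(w\leftrightarrow u,\ \sA_n(u,v))$, we
obtain
\[
\bE_\beta[X\one_\sB]\geq\sum_{u\in V}F(o,u)=\sum_{u\in V}F(u,o)
=\sum_{x\in S}\bE_\beta\bigl[|K_o|\,\one_{\sA_n(o,x)}\bigr]
\geq n\sum_{x\in S}\bP_\beta\bigl(\sA_n(o,x)\bigr).
\]
Comparing this with \eqref{eq:upper} completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Throughout this section we put $b=\min\{1,\beta_c/2\}>0$. The constants
$C_1,C_2,\ldots$ may depend on the model and on the constants in the hypotheses,
but not on $\beta\geq b$ or on $n$, $r$, or $\eps$.

We first work in the setting of Theorem~\ref{thm:main}. Integrability forces
$\alpha>0$, so that $\theta=(d-\alpha)/(2d+\alpha)$ lies in $(0,1/2)$. Since $J$
is positive, we may decrease $c$ and assume that $J(x)\geq c\|x\|^{-d-\alpha}$
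for all $x\neq0$. The key step is an estimate for a single dyadic scale.

\begin{lemma}\label{lem:scale}
There is a constant $C_1$ such that
\[
\bP_\beta(n\leq|K_0|<2n)^2\leq C_1n^{-\theta}\phi(n)
\qquad\text{for all $\beta\geq b$ and $n\geq1$.}
\]
\end{lemma}

\begin{proof}
Let $q=\bP_\beta(n\leq|K_0|<2n)$, so that $q\leq\phi(n)$. Let $r\geq1$ be an
integer, let $N=|\Lambda_r|\geq r^d$, and let $Z$ be the number of
$u\in\Lambda_r$ with $n\leq|K_u|<2n$. Then $Z^2$ counts ordered pairs $(u,v)$ of
such vertices. At most $2nZ$ of these pairs lie in a common cluster. For each of
the others, $\sA_n(u,v)$ occurs and $v-u$ belongs to
$S=\Lambda_{2r}\setminus\{0\}$. By translation invariance,
\begin{equation}\label{eq:second}
(qN)^2=(\bE_\beta Z)^2\leq\bE_\beta Z^2
\leq2nqN+N\sum_{x\in S}\bP_\beta\bigl(\sA_n(0,x)\bigr).
\end{equation}
Apply Theorem~\ref{thm:twoarm} with $L$ the set of edges of length at most $2r$.
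Here
\[
\sigma^2\leq\frac{(4r+1)^d(2r)^{d+\alpha}}{bc}\leq C_2r^{2d+\alpha},
\]
so dividing \eqref{eq:second} by $N^2$ gives
\[
q^2\leq C_3\bigl(nr^{-d}+r^{\alpha/2}n^{-1/2}\bigr)\phi(n).
\]
For $r=\lceil n^{3/(2d+\alpha)}\rceil$, both terms in the parentheses are at most
$2^{\alpha/2}n^{-\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b\leq\beta<\beta_c$. Since $K_0$ is almost surely finite and $\phi$ is
non-increasing, Lemma~\ref{lem:scale} gives
\[
\rho(n)=\sum_{k\geq0}\bP_\beta\bigl(2^kn\leq|K_0|<2^{k+1}n\bigr)
\leq\sqrt{C_1n^{-\theta}\phi(n)}\,\sum_{k\geq0}2^{-k\theta/2}.
\]
Thus $\rho(n)^2\leq C_4n^{-\theta}\phi(n)$ for every $n\geq1$. Let
$A_m=\max_{n\leq m}n^\theta\rho(n)$, which is finite. By \eqref{eq:phi}, we have
$n^{2\theta}\rho(n)^2\leq2C_4A_m$ for every $n\leq m$. Hence
$A_m^2\leq2C_4A_m$, so that $A_m\leq2C_4$ for every $m$. This proves
\eqref{eq:volume} for $b\leq\beta<\beta_c$, and by monotonicity for all
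$\beta<\beta_c$.

For each fixed $n$ we have $\bP_\beta(|K_0|\geq n)\to1$ as $\beta\to\infty$, so
this uniform bound forces $\beta_c<\infty$. The event $\{|K_0|\geq n\}$ is an
increasing union of events depending on finitely many edges. Its probability is
therefore lower semicontinuous in $\beta$, and \eqref{eq:volume} extends to
$\beta_c$.

Finally, apply Theorem~\ref{thm:hyper} with $\Lambda=\Lambda_r$. Since
$|\Lambda_r|\geq r^d$ and $2d\theta/(1+\theta)=2(d-\alpha)/3$, this gives
\eqref{eq:twopoint}.
\end{proof}

For general graphs we quote two further results. The \textbf{Harris inequality}
\cite{Harris} says that increasing events are non-negatively correlated.
\textbf{Sharpness} \cite{AB,DT,H20b} says that $\bE_\beta|K_o|<\infty$ for every
$\beta<\beta_c$ on an infinite transitive weighted graph. The deduction below
follows that of \cite[Section 4]{H21}, with Theorems~\ref{thm:hyper} and
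\ref{thm:twoarm} as its inputs.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\theta=(2a-1)/(a+1)\in(0,1/2)$ and $b\leq\beta<\beta_c$. By sharpness and
Markov's inequality, $A=\sup_{n\geq1}n^\theta\rho(n)$ is finite; also $A\geq1$.
For $0<\eps\leq\eps_0$, let $L=\{e:J_e\geq\eps\}$, and define $S$ and $\sigma$ as
in Theorem~\ref{thm:twoarm}. Then $N=|S|$ satisfies $c\eps^{-a}\leq N<\infty$,
and $\sigma^2\leq N/(b\eps)$.

Suppose that $K_o$ and $K_x$ are distinct and finite, and that both have at least
$n$ vertices. Considering the smaller of the two shows that $\sA_{2^kn}(o,x)$ or
$\sA_{2^kn}(x,o)$ occurs for some $k\geq0$. By \eqref{eq:MTP}, the probabilities
of these two events have the same sum over $x\in S$. The Harris inequality
therefore gives
\begin{align*}
\rho(n)^2&\leq\frac1N\sum_{x\in S}\bP_\beta(o\leftrightarrow x)
+\frac2N\sum_{k\geq0}\sum_{x\in S}\bP_\beta\bigl(\sA_{2^kn}(o,x)\bigr)\\
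&\leq C_5A^{2/(1+\theta)}\eps^{2a\theta/(1+\theta)}
+C_5An^{-\theta-1/2}\eps^{-(1-a)/2},
\end{align*}
where the second line uses Theorem~\ref{thm:hyper}, Theorem~\ref{thm:twoarm}, and
\eqref{eq:phi}. Take $\eps=\eps_0n^{-3/(a+1)}$. Since $1+\theta=3a/(a+1)$, the
power of $n$ in each term is then $-2\theta$. Multiplying by $n^{2\theta}$ and
taking the supremum over $n$ yields $A^2\leq C_6A^{2/(1+\theta)}$, so that
$A\leq C_6^{(1+\theta)/(2\theta)}$. This proves the bound for
$b\leq\beta<\beta_c$. The finiteness of $\beta_c$ and the extension to all
$\beta\leq\beta_c$ follow exactly as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AB}
M.~Aizenman and D.~J. Barsky.
Sharpness of the phase transition in percolation models.
\emph{Comm. Math. Phys.} 108:489--526, 1987.

\bibitem{AKN}
M.~Aizenman, H.~Kesten, and C.~M. Newman.
Uniqueness of the infinite cluster and continuity of connectivity functions for
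short and long range percolation.
\emph{Comm. Math. Phys.} 111:505--531, 1987.

\bibitem{AN}
M.~Aizenman and C.~M. Newman.
Discontinuity of the percolation density in one-dimensional $1/|x-y|^2$
percolation models.
\emph{Comm. Math. Phys.} 107:611--647, 1986.

\bibitem{BK}
J.~van den Berg and H.~Kesten.
Inequalities with applications to percolation and reliability.
\emph{J. Appl. Probab.} 22:556--569, 1985.

\bibitem{BN}
J.~van den Berg and P.~Nolin.
On the four-arm exponent for 2D percolation at criticality.
arXiv:2008.01606, 2020.

\bibitem{Berger}
N.~Berger.
Transience, recurrence and critical behavior for long-range percolation.
\emph{Comm. Math. Phys.} 226:531--558, 2002.

\bibitem{DM}
V.~Dewan and S.~Muirhead.
Upper bounds on the one-arm exponent for dependent percolation models.
\emph{Probab. Theory Related Fields} 185:41--88, 2023.

\bibitem{DT}
H.~Duminil-Copin and V.~Tassion.
A new proof of the sharpness of the phase transition for Bernoulli percolation
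and the Ising model.
\emph{Comm. Math. Phys.} 343:725--745, 2016.

\bibitem{Gladkov}
N.~Gladkov.
Percolation inequalities and decision trees.
arXiv:2408.08457, 2024.

\bibitem{Grimmett}
G.~Grimmett.
\emph{Percolation}, second edition. Springer, 1999.

\bibitem{Harris}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.} 56:13--20, 1960.

\bibitem{H20a}
T.~Hutchcroft.
Locality of the critical probability for transitive graphs of exponential growth.
\emph{Ann. Probab.} 48:1352--1371, 2020.

\bibitem{H20b}
T.~Hutchcroft.
New critical exponent inequalities for percolation and the random cluster model.
\emph{Probab. Math. Phys.} 1:147--165, 2020.

\bibitem{H21}
T.~Hutchcroft.
Power-law bounds for critical long-range percolation below the upper-critical
dimension.
\emph{Probab. Theory Related Fields} 181:533--570, 2021. arXiv:2008.11197.

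\bibitem{H22}
T.~Hutchcroft.
Sharp hierarchical upper bounds on the critical two-point function for long-range
percolation on $\Z^d$.
\emph{J. Math. Phys.} 63:113301, 2022. arXiv:2202.07634.

\bibitem{MK}
Y.~Moreno Alonso and J.~Komj\'athy.
From local giants to locality in long-range percolation.
arXiv:2607.18011, 2026.

\bibitem{Newman}
C.~M. Newman.
Gaussian correlation inequalities for ferromagnets.
\emph{Z. Wahrsch. Verw. Gebiete} 33:75--93, 1975.

\bibitem{OS}
R.~O'Donnell and R.~A. Servedio.
Learning monotone decision trees in polynomial time.
\emph{SIAM J. Comput.} 37:827--844, 2007.

\bibitem{Pei}
Y.~R. Pei.
No infinite cluster at criticality for long-range percolation with fast-decaying
interactions.
arXiv:2611.01490, 2026.

\end{thebibliography}
\end{document}
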